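\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

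\begin{document}
\title[Spin holonomy algebras of self-dual forms]{The classification of spin holonomy algebras of self-dual forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holonomy algebras of spin connections in flat space defined by an even, self-dual, symmetric or skew-symmetric element of the Clifford algebra, in every dimension $n$ divisible by $4$. This includes all self-dual forms of middle degree. Apart from the spin representations of $\so(n,1)$ and $\so(n+1)$, the holonomy is a sum of orthogonal, unitary and symplectic algebras in their standard representations, and we give a formula for the summands. Without self-duality, every non-compact simple Lie algebra occurs as a summand. We also prove that the holonomy algebra of any form of pure degree is semisimple, and we compute it for generic forms of even degree $k\ge4$ when $n\ge 2k+2$.
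\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A differential form $T$ on a Riemannian spin manifold $(M^n,g)$, possibly of mixed degree, deforms the Levi-Civita connection of the spinor bundle into
\begin{equation*}
\nabla^T_X\psi=\nabla_X\psi+(X\hook T)\psi .
\end{equation*}
For $3$-forms these connections come from metric connections with skew-symmetric torsion. Forms of higher degree enter in a similar way as fluxes in supergravity, where the holonomy group no longer lies in the spin group \cite{Hull}. The basic problem is to find out which holonomy representations occur. Its algebraic core is the case of a constant form on a Euclidean vector space $V$ of dimension $n$. There, as observed by Agricola and Friedrich \cite{AF}, the holonomy algebra is $\h_T^*=[\g_T^*,\g_T^*]$, where the \emph{fix algebra} $\g_T^*$ is the Lie subalgebra of the Clifford algebra $Cl_n$ generated by $\{X\hook T:X\in V\}$. We write $S$ for an irreducible real $Cl_n$-module and $Z_T\subseteq S$ for the space of spinors annihilated by $\g_T^*$.

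For $3$-forms the problem is solved. The fix algebra is semisimple \cite{AF}, and if it acts irreducibly on $V$ then it is either $\so(V)$ or a compact simple algebra in its adjoint representation, by Nagy \cite{Nagy} and Olmos--Reggiani \cite{OR}. The systematic study of higher degrees was begun by Bernhardt and Nagy \cite{BN}, whose results mostly concern the case $\varepsilon=1$ of the following class.

\begin{defi}\label{sd}
Let $n\equiv0$ (mod $4$), let $\nu$ be the volume element and let $\varepsilon=\pm1$. A non-zero even element $T$ of $Cl_n$ is \emph{self-dual of sign $\varepsilon$} if $\nu T=T$ and $T^t=\varepsilon T$. It is \emph{unipotent} if moreover $T^2$ is a multiple of $1+\nu$.
\end{defi}

Up to a change of orientation, this class contains every non-zero self-dual form of degree $n/2$, and more generally the self-dual part of any form of pure even degree, when that part is non-zero. In \cite{BN} the holonomy algebra was computed for unipotent elements, for squares of spinors and for self-dual $4$-forms on $\R^8$ (see also \cite{BN2}). The last result rests on the isomorphism $\Lambda^2(\R^8)\cong\so(S^+)$, which has no counterpart in higher dimensions, and we know of no classification for $n>8$. Here we obtain one for all $n$.

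The plan is the following. Section 2 fixes conventions. Section 3 opens with a general fact, which extends the semisimplicity theorem of \cite{AF} from degree $3$ to all degrees.

\begin{teo}\label{semi}
Let $T$ belong to $\Lambda^k(V)$, where $k\ge2$ and $n$ is arbitrary. Then $\g_T^*$ is semisimple. Hence $\h_T^*=\g_T^*$ and every $\nabla^T$-parallel spinor field on $V$ is constant.
\end{teo}

Sections 4 and 5 contain the classification. For self-dual $T$, let $\RR_T$ be the associative algebra generated by the elements $TXYT$ with $X,Y$ in $V$. It acts completely reducibly on the image $H$ of $T:S\to S$. Choose one submodule $H_1,\dots,H_r$ from each isomorphism class of irreducible submodules of $H$, and set
\begin{equation}\label{data}
\K_j=\End_{\RR_T}(H_j),\qquad p_j=\frac{\dim_\R H_j}{\dim_\R\K_j},\qquad q_j=\frac{\dim_\R (V\cdot TH_j)}{\dim_\R\K_j},
\end{equation}
where $V\cdot TH_j$ is the span of the Clifford products. For $\K=\R,\C,\HH$ we let $\su(p,q;\K)$ stand for $\so(p,q)$, $\su(p,q)$, $\spl(p,q)$ respectively. Our main result is

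\begin{teo}\label{main}
Let $n\equiv0$ (mod $4$) and let $T$ be self-dual of sign $\varepsilon$. Then $\h_T^*=\g_T^*$, and:
\begin{itemize}
\item[(i)] if $T$ is unipotent, $\h_T^*$ is $\so(n,1)$ for $\varepsilon=1$ and $\so(n+1)$ for $\varepsilon=-1$, in the spin representation;
\item[(ii)] otherwise
\begin{equation*}
\h_T^*\cong\bigoplus_{j=1}^r\su(p_j,q_j;\K_j)\quad\text{for }\varepsilon=1,\qquad
\h_T^*\cong\bigoplus_{j=1}^r\su(p_j+q_j,0;\K_j)\quad\text{for }\varepsilon=-1,
\end{equation*}
and $S$ is the sum of $Z_T$ and of standard modules $\K_j^{p_j+q_j}$, each occurring as often as $H_j$ occurs in $H$.
\end{itemize}
\end{teo}

Part (i) is elementary and for $\varepsilon=1$ is due to \cite{BN}. The content lies in (ii), which reduces the computation of the holonomy to linear algebra. Its proof starts from the fact that $Z\hook T$ has cube zero whenever $Z$ is a complex null vector.

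Let $A^\varepsilon$ be the sum of the spaces $\Lambda^j(V)$ with $j\equiv2$ or $j\equiv 2+\varepsilon$ (mod $4$), where $j=n$ is omitted if $n$ is odd. This is a Lie algebra, and it is the a priori upper bound for the holonomy of an even element with $T^t=\varepsilon T$. For instance $A^{1}\cong\so(d,d)$ with $d=2^{n/2-1}$ when $n\equiv0$ (mod $8$).

\begin{coro}\label{tri}
Let $T$ be self-dual of sign $\varepsilon$. Then $\nabla^T$ has a non-zero parallel spinor, or $T$ is unipotent, or $\h_T^*=A^\varepsilon$.
\end{coro}

This has consequences for curved manifolds (Proposition \ref{curved}) and for forms which are not self-dual.

\begin{teo}\label{generic}
Let $k\ge4$ be even, $\varepsilon=(-1)^{k/2}$, and $n=2k$ or $n\ge2k+2$. Then $\h_T^*=A^\varepsilon$ for all $T$ in a non-empty Zariski open subset of $\Lambda^k(V)$.
\end{teo}

In section 6 we show that all three series in Theorem \ref{main} occur with arbitrary real rank, and that nothing like this list survives if self-duality is dropped.

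\begin{teo}\label{real}
\begin{itemize}
\item[(i)] Let $\K_j\in\{\R,\C,\HH\}$ and $p_j\ge1$ be given for $1\le j\le r$. For every sufficiently large $n=2^m$ there is a self-dual $T$ with $\h_T^*\cong\bigoplus_j\su(p_j,np_j;\K_j)$.
\item[(ii)] Let $\mathfrak s$ be a real semisimple Lie algebra without compact factors. For every sufficiently large $n=2^m$ there is an even $T$ in $Cl_n$ with $T^t=T$ such that $\mathfrak s$ is an ideal of $\h_T^*$.
\end{itemize}
\end{teo}

The elements in (ii) need not have pure degree. We do not classify the holonomy algebras of non-generic forms of pure degree which are not self-dual.

\section{Preliminaries}
\subsection{Clifford algebras}
Our conventions are those of \cite{BN,LM}. Thus $X^2=-|X|^2$ for $X$ in $V$, and $Cl_n=Cl_n^0\oplus Cl_n^1$ is identified with $\Lambda^*(V)$ as a vector space. We fix an orthonormal basis $\{e_i\}$ of $V$ and write $e_I$ for the corresponding monomials. If $T$ is even then
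\begin{equation}\label{contr}
XT-TX=-2\,X\hook T .
\end{equation}
Let $\alpha$ be the parity automorphism and $\varphi\mapsto\varphi^t$ the transposition. Left and right multiplication by $\varphi^\dagger=\alpha(\varphi^t)$ are adjoint to left and right multiplication by $\varphi$.

Both $t$ and $\dagger$ are anti-automorphisms, so their $(-1)$-eigenspaces are Lie algebras. The parts of these eigenspaces orthogonal to the centre of $Cl_n$ are $A^{1}$ and $A^{-1}$. Since commutators are orthogonal to the centre, $A^\varepsilon$ is a Lie algebra, and it contains $\h_T^*$ whenever $T$ is even with $T^t=\varepsilon T$.

We write $\dagger$ for all adjoints. A Lie algebra of operators on a Euclidean or Hermitian space which is closed under $\dagger$ is reductive and acts completely reducibly.

\subsection{The space of spinors}
The module $S$ has a scalar product for which $\varphi^\dagger$ acts as the adjoint of $\varphi$. Let $n\equiv0$ (mod $4$) and let $S=S^+\oplus S^-$ be the splitting into eigenspaces of $\nu$. Then
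\begin{equation*}
Cl_n=\End_\F(S),\qquad Cl_n^0=\End_\F(S^+)\oplus\End_\F(S^-),
\end{equation*}
where $\F=\R$ for $n\equiv0$ (mod $8$) and $\F=\HH$ for $n\equiv4$ (mod $8$). So the self-dual elements are the non-zero symmetric or skew-symmetric elements of $\End_\F(S^+)$. When $n=4$ we have $S^+=\HH$ and all of them are unipotent.

The algebra $A^\varepsilon$ consists of the elements of $Cl_n$ which are skew for the form
\begin{equation*}
\beta=\langle\cdot,\cdot\rangle_{S^+}-\varepsilon\langle\cdot,\cdot\rangle_{S^-}.
\end{equation*}
With $d=\dim_\F S^+$ this gives $A^1\cong\su(d,d;\F)$ and $A^{-1}\cong\su(2d,0;\F)$.

\section{Structure results}
\subsection{Forms of pure degree}
\begin{proof}[Proof of Theorem \ref{semi}]
Put $T_i=e_i\hook T$. For every form $\varphi$ one has
\[
[e_ie_j,\varphi]=2e_j\wedge(e_i\hook\varphi)-2e_i\wedge(e_j\hook\varphi).
\]
Taking $\varphi=T_i$ and summing over $i$ gives
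\begin{equation}\label{euler}
\sum_i[e_ie_j,T_i]=2\sum_ie_i\wedge(e_i\hook T_j)=2(k-1)T_j .
\end{equation}
Since $\g_T^*$ is spanned by the $T_j$ and by commutators, it follows that $\g_T^*\subseteq[Cl_n,\g_T^*]$.

Now $T_i^\dagger=\pm T_i$, so $\g_T^*$ is closed under $\dagger$ and is reductive. If $\zeta$ lies in its centre, then
$\langle[\varphi,a],\zeta\rangle=\langle\varphi,[\zeta,a^\dagger]\rangle=0$
for all $\varphi$ in $Cl_n$ and $a$ in $\g_T^*$. Hence $\zeta$ is orthogonal to $\g_T^*$ and vanishes. So $\g_T^*$ is semisimple and equals $\h_T^*$. A parallel spinor field is annihilated at each point by $\h_T^*$, hence by all $X\hook T$, and is therefore constant.
\end{proof}

\begin{rema}
Example 3.3 in the arXiv version of \cite{AF} assigns the Euclidean algebra $\mathfrak e(6)$ to a $4$-form. This cannot be correct, because the generators are symmetric operators and so generate a reductive algebra.
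\end{rema}

\subsection{Composition modules}
The following notion retains all that we need of a self-dual element.

\begin{defi}
A real (or complex) \emph{composition module} is a Euclidean (or Hermitian) space $W=H\oplus K$, the sum being orthogonal, together with a real linear map $\mu:V\to\Hom(H,K)$ such that $K=\sum_X\mu_XH$ and
\begin{equation}\label{comp}
\mu_X^\dagger\mu_X=|X|^2D
\end{equation}
for some invertible $D$ in $\End(H)$.
\end{defi}

We regard $H\oplus K$ as a $\mathbb Z_2$-grading and set
\begin{equation*}
t^\varepsilon_X=\mu_X+\varepsilon\mu_X^\dagger\in\End(W),\qquad B_{XY}=\mu_X^\dagger\mu_Y\in\End(H).
\end{equation*}
By \eqref{comp}, $B_{XY}^\dagger=B_{YX}=-B_{XY}$ when $X\perp Y$. Let $\RR$ be the algebra generated by all the $B_{XY}$, including $D$. We call $W$ \emph{irreducible} if $H$ is an irreducible $\RR$-module. We say that $W$ is of \emph{Clifford type} if $(t_X^\varepsilon)^2$ is the same for all unit vectors $X$; this does not depend on $\varepsilon$. For fixed $\varepsilon$, an \emph{intertwiner} is a linear map commuting with all $t_X^\varepsilon$. The even and odd parts of an intertwiner are again intertwiners.

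\begin{lema}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] Every composition module is an orthogonal sum of irreducible ones.
\item[(ii)] Restriction identifies the even intertwiners $W\to W'$ with the maps $H\to H'$ commuting with all $B_{XY}$.
\item[(iii)] If there is a non-zero odd intertwiner between two irreducible modules, both are of Clifford type.
\item[(iv)] On an irreducible module of Clifford type, $(t_X^\varepsilon)^2=\varepsilon c|X|^2$ for some constant $c>0$.
\end{itemize}
\end{lema}
\begin{proof}
(i) Since $\RR$ is closed under $\dagger$, the space $H$ is an orthogonal sum of irreducible submodules $H_j$. The spaces $K_j=\sum_X\mu_XH_j$ satisfy $\mu_Y^\dagger K_j\subseteq H_j$ and are therefore mutually orthogonal.

(ii) An even intertwiner commutes with $\mu_X$ and $\mu_X^\dagger$ separately, and is determined by its restriction to $H$. Conversely, let $f:H\to H'$ commute with all $B_{XY}$ and extend it by $\mu_Xh\mapsto\mu_Xfh$. This is well defined. Indeed, if $\sum\mu_{e_i}h_i=0$ then $\sum\mu_{e_i}fh_i$ is annihilated by all $\mu_Y^\dagger$, and these maps have no common kernel in $K'$.

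(iii) A non-zero graded invariant subspace of an irreducible module meets $H$, hence contains $H$ and is the whole module. So a non-zero odd intertwiner is bijective. It identifies $K$ with $H'$ and $K'$ with $H$, and the claim follows from \eqref{comp}.

(iv) For unit $X$, the operator $\varepsilon(t_X^\varepsilon)^2$ is an even self-adjoint intertwiner, hence a scalar. It equals $D>0$ on $H$.
\end{proof}

Now let $T$ be self-dual of sign $\varepsilon$. Put $H=TS^+$, $K=V\cdot H\subseteq S^-$ and $\mu_X=XT$. Then $\mu_X^\dagger=-\varepsilon TX$, so \eqref{comp} holds with $D=T^tT$, and $\RR$ is $\RR_T$. By \eqref{contr},
\begin{equation}\label{gen}
-2\,X\hook T=t_X^\varepsilon\ \text{ on }H\oplus K,\qquad Z_T=(H\oplus K)^\perp .
\end{equation}

\begin{lema}\label{unip}
If $T$ is not unipotent, no irreducible summand of $H\oplus K$ is of Clifford type.
\end{lema}
\begin{proof}
By Lemma \ref{basic}(iv), the operators $(\mu_X-\mu_X^\dagger)/\sqrt c$ make such a summand into a $Cl_n$-module. Its dimension is then at least that of $S$. So it equals $S$, and $T^tT=c$ on $S^+$.
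\end{proof}

\section{Irreducible composition modules}
This section is devoted to the proof of the following result. All vector spaces and Lie algebras in it, apart from $V$, are complex unless stated otherwise.

\begin{teo}\label{core}
Let $n\ge8$ and let $W$ be an irreducible complex composition module which is not of Clifford type. Then the complex Lie algebra $\g$ generated by the operators $t_X=\mu_X+\mu_X^\dagger$ is $\sll(W)$, or the full orthogonal or symplectic algebra of a non-degenerate bilinear form on $W$.
\end{teo}

\subsection{Null vectors}
By Lemma \ref{basic} the only intertwiners of $W$ are the scalars. Since $\g$ is closed under $\dagger$ and consists of traceless operators, it acts irreducibly and is semisimple. Conjugation by the grading operator of $W$ is an involution $\sigma$ of $\g$. Let $\g=\kk\oplus\p$ be the splitting into even and odd elements.

Extend $t$ to a complex linear map $V\otimes\C\to\p$. It is injective, because the $t_{e_i}$ are Hermitian and independent over $\R$. Call $z=t_Z$ a \emph{null generator} if $Z$ is null for the complex bilinear extension of the metric. By \eqref{comp}, and since $zK\subseteq H$, a null generator satisfies
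\begin{equation}\label{null}
z^2H=0,\qquad z^3=0 .
\end{equation}
We distinguish two cases, according to whether $\ad_z^3$ vanishes on $\g$ for all null generators $z$.

\subsection{The case when $\ad_z^3=0$ for all null generators}
\begin{lema}\label{const}
Fix a unit vector $X$. Then $[t_Y,[t_Y,t_X]]$ is the same for all unit vectors $Y\perp X$.
\end{lema}
\begin{proof}
Put $x=t_X$, $y=t_Y$ and $z=\frac12(x+iy)$. As $\ad_z^3=0$, an $\sll_2$-triple through $z$ gives a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $z$ in $\g_2$. The parabolic subgroup with Lie algebra $\g_0\oplus\g_1\oplus\g_2$ preserves $\g_2$. By the Iwasawa decomposition, we may conjugate the grading element under this subgroup so that it becomes Hermitian. Then $\g_2^\dagger=\g_{-2}$, and $\g_2$ is a positive Hermitian Jordan triple system under $[[a,b^\dagger],c]$.

The spectral theorem for such systems \cite[\S3]{Loos} states that
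\begin{equation*}
z=\sum_js_ju_j,\qquad s_1>s_2>\dots>0,\qquad [[u_i,u_i^\dagger],u_j]=2\delta_{ij}u_j
\end{equation*}
for some non-zero $u_j$ in $\g_2$. Since $\g_2$ is abelian, the elements $u_j,[u_j,u_j^\dagger],u_j^\dagger$ form mutually commuting $\sll_2$-triples. With $x_j=u_j+u_j^\dagger$ we get
\begin{equation}\label{poly}
x=\sum_js_jx_j,\qquad [y,[y,x]]=4\sum_js_j^3x_j .
\end{equation}

On a tensor product of irreducible modules of highest weights $a_j$ for these triples, the power $z^{\sum a_j}$ is non-zero. As $\ad_z^3=0$, the joint eigenvalues $(m_j)$ of the operators $\ad x_j$ on $\g$ are therefore integers with $\sum|m_j|\le2$. The $s_j$ being positive and distinct, $\sum m_js_j=0$ forces all $m_j$ to vanish. So each $x_j$ lies in the centre $\mathfrak c$ of the centraliser of $x$.

The algebra $\mathfrak c$ is abelian and closed under $\dagger$, hence diagonalisable on $W$. So only countably many of its elements have integer eigenvalues, and the $x_j$ are among them. Moreover $2s_j$ is an eigenvalue of $\ad x$. By \eqref{poly}, $[y,[y,x]]$ belongs to a countable set which depends only on $X$. It is a continuous function of $Y$ on a connected sphere, so it is constant.
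\end{proof}

\begin{pro}\label{caseA}
If $\ad_z^3=0$ for all null generators, then $\dim H=1$ and $\g=\so(W)$.
\end{pro}
\begin{proof}
For orthonormal $X,Y$ the operators $x=t_X$ and $y=t_Y$ anticommute on $H$. Hence on $H$
\begin{equation*}
[y,[y,x]]=y^2x-2yxy+xy^2=3\mu_YB_{YX}+\mu_XD .
\end{equation*}
By Lemma \ref{const}, the map $\Phi_X=\mu_YB_{YX}$ does not depend on the unit vector $Y\perp X$.

Since $\mu_X$ and $\mu_Y$ are injective, $\ker\Phi_X=\ker B_{XY}=\ker\Phi_Y$. Any two vectors have a common unit normal, so this kernel is the same for all orthonormal pairs. The same then holds for its orthogonal complement $H'$, which is the image of $B_{XY}$. For orthonormal $X,Y,Y'$ we have
\[
DB_{YX}=\mu_Y^\dagger\Phi_X=B_{YY'}B_{Y'X},
\]
so $H'$ is preserved by $D$ as well. Thus $H'$ is an $\RR$-submodule, and equals $H$ or $0$.

If $H'=H$, then $\mu_YH=\Phi_XH$ for all unit $Y\perp X$. Hence all the spaces $\mu_YH$ coincide and equal $K$. Then $\mu_Y\mu_Y^\dagger=\Phi_X\mu_X^{-1}$ is the same for all unit $Y\perp X$, and so for all unit $Y$. This makes $W$ of Clifford type, which is excluded.

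If $H'=0$, then $\RR$ is generated by $D$, so $H$ is spanned by one vector $v$. The vectors $\mu_{e_i}v$ form an orthogonal basis of $K$, and the $t_{e_i}$ are, up to a common factor, the usual generators of $\so(n,1)$ in its vector representation.
\end{proof}

\subsection{The case when $\ad_z^3\ne0$ for some null generator}
\begin{lema}\label{simple}
The Lie algebra $\g$ is simple.
\end{lema}
\begin{proof}
Otherwise $\g=\g'\oplus\g''$ with non-zero ideals, and $W=W'\otimes W''$. A null generator has the form $z=z'\otimes1+1\otimes z''$ with $z'$, $z''$ nilpotent. The null cone is irreducible and spans $V\otimes\C$, so both $z'$ and $z''$ are non-zero on a dense subset of it. There $z^3=0$ forces $z'^2=z''^2=0$, whence $\ad_z^3=0$ on $\g$. By density this holds for all null generators, contrary to our assumption.
\end{proof}

The next lemma is the key step.

\begin{lema}\label{root}
There is an $\sll_2$-triple $(e,h,e^\dagger)$ in $\kk$ which annihilates $H$, such that $e$ is a long root vector of $\g$ and $e^2=0$ on $W$.
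\end{lema}
\begin{proof}
Consider the ideal $\mathfrak n=\{b\in\kk:bH=0\}$ of the reductive algebra $\kk$, and take a null generator with $\ad_z^3\neq0$. The restrictions of $\ad_z^3$ to $\kk$ and to $\p$ are, up to sign, transposes of each other for the Killing form. So there is $a$ in $\p$ with
\begin{equation*}
b=\ad_z^3a=3zaz^2-3z^2az=3z[a,z]z\ne0 .
\end{equation*}
Since $azH\subseteq H$, equation \eqref{null} gives $bH=0$. Since $[a,z]zK\subseteq H$, it also gives $b^2K=0$. Thus $\mathfrak n$ contains a non-zero element of square zero.

The elements of square zero in $\mathfrak n$ form a closed cone, invariant under the adjoint group of $\kk$. Choose a Borel subalgebra of $\kk$ containing a $\dagger$-stable Cartan subalgebra. By the Borel fixed point theorem the cone contains a highest weight vector $e$. Central elements of $\kk$ are normal operators, so $e$ is not central. It is therefore a highest root vector of a simple ideal of $\kk$ contained in $\mathfrak n$. We scale it so that $(e,h=[e,e^\dagger],e^\dagger)$ is an $\sll_2$-triple.

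As $e^2=0$, the eigenvalues of $h$ on $K$ lie in $\{0,\pm1\}$, while $hH=0$. So the eigenvalues of $\ad h$ on $\p\subseteq\Hom(H,K)\oplus\Hom(K,H)$ lie in $\{0,\pm1\}$. On $\kk$ the largest eigenvalue is $2$, with eigenspace $\C e$. The same is then true on $\g$. Hence $e$ is a highest root vector of $\g$, for a Cartan subalgebra containing $h$ and an ordering which makes $h$ dominant.
\end{proof}

Let $W=W_{-1}\oplus W_0\oplus W_1$ and $\g=\g_{-2}\oplus\dots\oplus\g_2$ now denote the eigenspace decompositions for $h$. Note that $W_{\pm1}\subseteq K$.

The highest weight of $W$ takes the value $1$ on the coroot of the highest root. By the tables in \cite{Bou}, the modules with this property are all fundamental modules in types $A$ and $C$, the vector and (half-)spin modules in types $B$ and $D$, and the modules of dimensions $7,26,27,56$ of $G_2,F_4,E_6,E_7$. We discard those for which Theorem \ref{core} holds, including the cases arising from low rank isomorphisms and triality. Up to automorphisms, it remains to exclude the modules $\Lambda_0^j\C^{2m}$ of $\spl(2m,\C)$ with $2\le j\le m$, and those in the table below.
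\begin{equation*}
\begin{array}{l|l|l|l|l}
\g&W&\mathfrak l&\g_1&W_1\\ \hline
\sll(m+2),\ m\ge3&\Lambda^j\C^{m+2},\ 2\le j\le\frac{m+2}2&\sll(m)&\C^m\oplus(\C^m)^*&\Lambda^{j-1}\C^m\\
\so(m+4),\ m\ge3,\ m\neq4&\text{(half-)spin}&\so(m)&\C^m\oplus\C^m&\text{(half-)spin}\\
G_2&7&\sll(2)&4&2\\
F_4&26&\spl(6,\C)&14&6\\
E_6&27&\sll(6)&20&6\\
E_7&56&\so(12)&32&12
\end{array}
\end{equation*}
Here $\mathfrak l$ is the unique simple ideal of the centraliser of the triple which acts non-trivially on $W_1$. The last two columns are the standard branchings to $\mathfrak l$, and numbers denote irreducible modules of that dimension. These gradings of $\g$ are the ones underlying the quaternionic symmetric spaces \cite{Wolf}.

\begin{lema}\label{grading}
In each row of the table, $H=W_0$, $K=W_1\oplus W_{-1}$ and $\p=\g_1\oplus\g_{-1}$.
\end{lema}
\begin{proof}
The involution $\sigma$ fixes the triple, and the grading operator is a scalar on $W_1$. So $\sigma$ preserves $\mathfrak l$, and $\sigma a-a$ annihilates $W_1$ for all $a$ in $\mathfrak l$. Hence $\sigma$ is the identity on $\mathfrak l$.

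The bracket $\g_1\times\g_1\to\C e$ is a symplectic form preserved by $\sigma$ and $\mathfrak l$. So the eigenspaces of $\sigma$ in $\g_1$ are symplectic $\mathfrak l$-submodules. By the table, no proper non-zero submodule has an invariant symplectic form. Thus $\sigma=\pm1$ on $\g_1$, with the same sign on $\g_{-1}=[e^\dagger,\g_1]$. These two spaces generate $\g$ and $\sigma\ne1$, so $\sigma$ is conjugation by $(-1)^h$. By Schur's lemma the grading operator is $\pm(-1)^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Proposition \ref{caseA}, we only have to exclude the modules listed above.

\textbf{Case I}: $\g=\spl(2m,\C)$ and $W=\Lambda^j_0\C^{2m}$ with $j\ge2$. Take a null generator with $\ad_z^3\ne0$. It is nilpotent, and its square on $\C^{2m}$ is non-zero. Jordan blocks of odd size occur in pairs, so $z$ has a block of size at least $4$ or two blocks of size $3$. Let $\pm h_i$, with $h_1\ge\dots\ge h_m\ge0$, be the eigenvalues on $\C^{2m}$ of the neutral element of an $\sll_2$-triple through $z$. Then $h_1+h_2\ge3$. This neutral element has the eigenvalue $h_1+\dots+h_j\ge3$ on $W$, which contradicts $z^3=0$.

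\textbf{Case II}: $\g$ is exceptional. For $F_4,E_6,E_7$, Lemma \ref{grading} gives $(\dim H,\dim K)=(14,12)$, $(15,12)$, $(32,24)$. This is impossible because $\mu_X$ is injective for $X\ne0$. For $G_2$ we have $\dim\p=8\le n$, so $t:V\otimes\C\to\p$ is bijective. The involution is the split one, so $\p$ contains a two-dimensional Cartan subalgebra of $\g$. Every complex plane contains a non-zero null vector. We obtain a non-zero null generator which is semisimple, contradicting \eqref{null}.

In the two remaining cases we identify the compact algebra of skew-Hermitian elements of $\g$ with $\su(m+2)$ or $\so(m+4,\R)$. The triple splits the natural module orthogonally as $\C^2\oplus\C^m$ or $\R^4\oplus\R^m$. By Lemma \ref{grading}, the $t_X$ are off-diagonal for this splitting.

\textbf{Case III}: $\g=\sll(m+2)$. On the natural module $t_X=f_X+f_X^\dagger$ with $f_X:\C^2\to\C^m$. The subspace $\Lambda^j\C^m$ lies in $H$, and the compression of $t_X^2$ to it is the derivation induced by $f_Xf_X^\dagger$. Since $j<m$, the algebra $\mathfrak{gl}(m)$ acts faithfully on $\Lambda^j\C^m$. So \eqref{comp} gives $f_Xf_X^\dagger=|X|^2E$ for a fixed $E\ne0$. If $E\xi\ne0$, the real linear map $X\mapsto f_X^\dagger\xi$ from $V$ to $\C^2$ is injective. This contradicts $n\ge8$.

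\textbf{Case IV}: $\g=\so(m+4)$. Let $\gamma_1,\dots,\gamma_4$ be an orthonormal basis of $\R^4$. In the Clifford algebra of $\R^4\oplus\R^m$ we have $it_X=\sum_a\gamma_af_X(\gamma_a)$ for a real linear map $f_X:\R^4\to\R^m$, and so
\begin{equation}\label{sq}
t_X^2=|f_X|^2+2\sum_{a<b}\gamma_a\gamma_b\,\bigl(f_X(\gamma_a)\wedge f_X(\gamma_b)\bigr).
\end{equation}
Orient $\R^4$ so that the triple spans $\Lambda^2_-\R^4\otimes\C$. Then $H$ is the tensor product of the two-dimensional module of $\Lambda^2_+\R^4$ with a (half-)spin module of $\so(m)$. Hence $\R\oplus(\Lambda^2_+\R^4\otimes\Lambda^2\R^m)$ injects into $\End(H)$, while $\Lambda^2_-\R^4$ acts as zero. By \eqref{comp} and \eqref{sq},
\[
(\Lambda^2f_X)\,\omega=|X|^2\eta(\omega)\quad\text{for all }\omega\in\Lambda^2_+\R^4,
\]
with $\eta$ independent of $X$.

If $\xi\hook\eta(\omega)\ne0$ for some $\omega$ and some $\xi$ in $\R^m$, then $X\mapsto f_X^\dagger\xi$ injects $V$ into $\R^4$, which is impossible. So $\eta=0$. Then each real decomposable $2$-form $f_X^\dagger\xi\wedge f_X^\dagger\xi'$ is anti-self-dual, hence zero. Thus $\Lambda^2f_X=0$, and by \eqref{sq} every $t_X^2$ is a scalar. By \eqref{comp}, $W$ is of Clifford type, a contradiction.
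\end{proof}

\section{The full holonomy algebra}
\subsection{Self-dual elements}
\begin{proof}[Proof of Theorem \ref{main}]
If $T$ is unipotent then $H\oplus K=S$ and $(t_X^\varepsilon)^2=\varepsilon c|X|^2$ with $c>0$. So the $t_X^\varepsilon$ and their commutators span $\so(n,1)$ or $\so(n+1)$, which proves (i).

Suppose that $T$ is not unipotent, so that $n\ge8$. By \eqref{gen} and Lemma \ref{basic}, $Z_T^\perp$ is a sum of copies of the irreducible composition modules $W_j=H_j\oplus V\cdot TH_j$, with the stated multiplicities. By Lemmas \ref{basic} and \ref{unip}, the algebra of intertwiners of $W_j$ is $\K_j$, and there is no non-zero intertwiner $W_i\to W_j$ for $i\ne j$. The division algebra $\K_j$ is closed under $\dagger$, so its imaginary elements are skew. Let $\mathfrak s_j$ be the image of $\g_T^*$ in $\End(W_j)$. It is contained in the algebra $\su(W_j,\beta;\K_j)$, which is the $j$-th summand in (ii).

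\emph{Step 1: $\mathfrak s_j=\su(W_j,\beta;\K_j)$.} If $\K_j=\R$, let $W=W_j\otimes\C$. Otherwise let $W$ be $W_j$ with the complex structure given by an imaginary unit of $\K_j$. In each case $W$ is an irreducible complex composition module, not of Clifford type. Conjugation by the operator equal to $1$ on its even part and $i$ on its odd part takes $\mu_X-\mu_X^\dagger$ to $i(\mu_X+\mu_X^\dagger)$. So for either sign, Theorem \ref{core} shows that the complex span $\g$ of $\mathfrak s_j$ is $\sll(W)$, $\so(W)$ or $\spl(W)$.

If $\K_j=\R$ or $\HH$, then $\g$ preserves a symmetric or a symplectic form respectively, so $\g$ is the full algebra of that form. If $\K_j=\C$, an invariant bilinear form would combine with $\beta$ to give an antilinear intertwiner, which does not exist. So $\g=\sll(W)$. In all cases $\dim_\R\mathfrak s_j\ge\dim_\C\g=\dim_\R\su(W_j,\beta;\K_j)$, as required.

\emph{Step 2: $\g_T^*=\bigoplus_j\mathfrak s_j$.} We have $q_j\dim_\R\K_j\ge n\ge8$. So $p_j+q_j$ is at least $9$, $5$, $3$ for $\K_j=\R,\C,\HH$. In this range the algebras $\mathfrak s_j$ are simple, the three series do not overlap, and every isomorphism between two of them preserves the equivalence class of the standard real module.

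The algebra $\g_T^*$ is a subalgebra of $\bigoplus\mathfrak s_j$ which projects onto each summand. If it were proper, then by Goursat's lemma two projections would differ by an isomorphism $\mathfrak s_i\to\mathfrak s_j$. This would yield a non-zero intertwiner $W_i\to W_j$, a contradiction. In particular $\g_T^*$ is semisimple and equals $\h_T^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
Suppose that $Z_T=0$ and that $T$ is not unipotent. By \eqref{gen}, $H=S^+$ and $K=S^-$. The operator $u=TD^{-1/2}$ is an $\F$-linear isometry of $S^+$. The algebra $\RR_T$ contains $D^{-1/2}$, which is a polynomial in $D$. It therefore contains all $u^{-1}XYu$, and these generate $\End_\F(S^+)$. Hence $r=1$, $\K_1=\F$ and $p_1=q_1=\dim_\F S^+$. Theorem \ref{main} gives $\h_T^*=A^\varepsilon$.
\end{proof}

\subsection{Generic forms of even degree}
\begin{proof}[Proof of Theorem \ref{generic}]
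Generating $A^\varepsilon$ is a Zariski open condition on $n$-tuples of elements of $A^\varepsilon$. In view of Theorem \ref{semi}, it is enough to find one $k$-form with $\g_T^*=A^\varepsilon$.

Write $V=V_1\oplus V_2$ with $\dim V_1=2k$. Let $\nu_1$ be the volume element of $V_1$ and let $A_1$ be the algebra $A^\varepsilon$ of $V_1$. Choose monomials $e_I,e_J$ of degree $k$ on $V_1$ with $|I\cap J|=2$, and put
\[
T_1=\tfrac12(1+\nu_1)(2e_I+e_J).
\]
This $k$-form is self-dual of sign $\varepsilon$ on $V_1$, and $T_1^tT_1$ has eigenvalues $1$ and $9$ on positive spinors. By Corollary \ref{tri}, $\g_{T_1}^*=A_1$. This settles the case $n=2k$.

Now let $f_1,\dots,f_l$ be an orthonormal basis of $V_2$, with $l\ge2$. Choose non-zero $\eta_1,\dots,\eta_{l-1}$ in $\Lambda^{k-2}(V_1)$ such that consecutive ones are linearly independent, and put $T'=\sum_af_af_{a+1}\eta_a$. For $s\ne0$ the fix algebra of $T_1+sT'$ is generated by
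\begin{equation*}
X\hook(T_1+sT')\quad(X\in V_1),\qquad f_a\hook T'=f_{a+1}\eta_a-f_{a-1}\eta_{a-1}\quad(1\le a\le l),
\end{equation*}
where undefined terms are omitted. By openness, it suffices to show that at $s=0$ these elements generate $A^\varepsilon$. Let $\mathfrak a\supseteq A_1$ be the algebra they generate.

Let $N$ be the sum of the $\Lambda^j(V_1)$ with $j<2k$ and $j\equiv1$ or $1+\varepsilon$ (mod $4$). It contains $V_1$ and the $\eta_a$. As $f_a\nu_1$ commutes with $V_1$, each $f_aN$ is an $A_1$-module isomorphic to $\nu_1N$. For $\varepsilon=1$ this is the adjoint module of a split orthogonal algebra. For $\varepsilon=-1$ it is the module of traceless quaternionic Hermitian matrices of a compact symplectic algebra. Both are absolutely irreducible. By Burnside's theorem and the independence of $\eta_{a-1},\eta_a$, the $A_1$-module generated by $f_a\hook T'$ is therefore $f_{a+1}N\oplus f_{a-1}N$.

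So $\mathfrak a$ contains all $f_aV_1$, hence $\Lambda^2(V)$, and is $SO(n)$-invariant. It thus contains $\Lambda^j(V)$ as soon as it contains a monomial of degree $j$. From $A_1$ we get the degrees $2+\varepsilon$ and $6$. The commutator of a monomial of degree $j$ with one of degree $6$ sharing exactly one index with it is a non-zero multiple of a monomial of degree $j+4$. This produces all degrees less than $n$ which occur in $A^\varepsilon$. Finally, if $n\equiv2$ (mod $4$), then $\nu$ is a multiple of the commutator of two complementary monomials of degrees congruent to $2+\varepsilon$.
\end{proof}

\subsection{Curved manifolds}
The flat holonomy algebras give a lower bound for the holonomy of an arbitrary form on an arbitrary manifold.

\begin{pro}\label{curved}
Let $T$ be a smooth form on a connected Riemannian spin manifold $M$ and let $x$ be a point of $M$. For all but finitely many real $s$, the holonomy algebra of $\nabla^{sT}$ has dimension at least $\dim\h^*_{T_x}$, both being taken in a faithful Clifford module. In particular, let $T$ be even with $T^t=\varepsilon T$, and suppose that $T_x$ is self-dual, not unipotent, and has $Z_{T_x}=0$. Then $\nabla^{sT}$ has holonomy algebra $A^\varepsilon$ for all but finitely many $s$.
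\end{pro}
\begin{proof}
Let $R^s$ be the curvature of $\nabla^{sT}$. For vector fields $X_1,\dots,X_l$ with $l\ge2$, the value at $x$ of $\nabla^{sT}_{X_1}\cdots\nabla^{sT}_{X_{l-2}}\bigl(R^s(X_{l-1},X_l)\bigr)$ lies in the holonomy algebra \cite[II.10]{KN}. It is a polynomial in $s$ of degree at most $l$, and the coefficient of $s^l$ is the iterated commutator of the elements $X_i\hook T_x$. Choose such commutators forming a basis of $\h_{T_x}^*$. The corresponding polynomials take linearly independent values for large $s$, hence for all but finitely many $s$.

For the last claim, the holonomy is contained in $A^\varepsilon$ because $\nabla^{sT}$ is $\F$-linear and preserves $\beta$. Equality follows from Corollary \ref{tri}.
\end{proof}

\section{Holonomy algebras from distinguished spaces of spinors}
\subsection{First examples}
Let $n\equiv0$ (mod $8$) and $\varepsilon=1$.

If $T$ is the square of a positive spinor $\psi$, then $H=\R\psi$ and $K=V\psi$. So $\h_T^*\cong\so(1,n)$, as found in \cite{BN}.

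Let $n=2m$ and let $T$ be the real part of the complex volume form of $\C^m$. In the model $S\otimes\C=\Lambda^{0,*}$ we have $H\otimes\C=\Lambda^{0,0}\oplus\Lambda^{0,m}$ and $K\otimes\C=\Lambda^{0,1}\oplus\Lambda^{0,m-1}$. The elements $TXYT$ preserve both lines in $H\otimes\C$, and the K\"ahler form distinguishes them. So $\K_1=\C$ and $\h_T^*\cong\su(1,m)$.

Let $n=8$ and let $T$ have rank $p$ on $S^+$. Then $K=S^-$, and $\RR_T$ is generated by $T^2$ and $\so(H)$. If $T$ is not unipotent we get $\so(p,8)$, unless $p=2$ and $T^2$ is scalar on $H$, in which case we get $\su(1,4)$. This recovers the classification of self-dual $4$-forms in \cite{BN}, except that the arXiv version of that paper lists $\so(6,2)$ in the last case.

\subsection{Subspaces from codes}
We use the Majorana fermion codes of Bravyi, Leemhuis and Terhal \cite{BLT}, in the Reed--Muller form considered by Vijay and Fu \cite{VF}.

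\begin{lema}\label{code}
Let $n=2^m$ with $m\ge6$. There are subspaces $C^\pm\subseteq S^\pm$, each of dimension $2^{n/2-1-m(m+1)/2}$, such that
\begin{itemize}
\item[(i)] $\varphi\,C^+\perp C^+$ for all forms $\varphi$ of degree $1,\dots,7$;
\item[(ii)] $\varphi\,(C^+\oplus C^-)\perp C^+\oplus C^-$ for all forms $\varphi$ of degree $1,2,3$.
\end{itemize}
\end{lema}
\begin{proof}
Regard the Reed--Muller code $\mathcal C=RM(2,m)$ as an $\F_2$-space of subsets of $\{1,\dots,n\}$. It has dimension $1+m(m+1)/2$ and contains the full set. All its members have cardinality divisible by $4$, and the non-empty members of $\mathcal C^\perp$ have cardinality at least $8$ \cite[Chapters 13 and 15]{MS}. So the $e_I$ with $I$ in $\mathcal C$ are commuting symmetric involutions, traceless for $I\ne\emptyset$.

Choose a basis of $\mathcal C$ containing the full set, and let $C^+$ be the common fixed space of the corresponding $e_I$. It lies in $S^+$ and has the stated dimension. If $J$ is not in $\mathcal C^\perp$, then $e_J$ anticommutes with one of these $e_I$, so $e_JC^+\perp C^+$. This proves (i).

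The sets of odd cardinality fall into $2^{m(m+1)/2}>n^3$ classes modulo $\mathcal C^\perp$. So some odd set $J_0$ is congruent to no set of cardinality at most $3$. Then $C^-=e_{J_0}C^+$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
(i) Let $\mathcal M=\bigoplus_jM_{p_j}(\K_j)$ act on $C=\bigoplus_j\K_j^{p_j}$. For large $m$ we can embed $C$ isometrically in $C^+$, and choose skew elements $b_{kl}$ of $\mathcal M$, for $1\le k<l\le n$, which span the skew part of $\mathcal M$. Define maps $C\to S^+$ by
\begin{equation*}
\iota=1+s\sum_{k<l}e_ke_lb_{kl},\qquad u=\iota\,(\iota^\dagger\iota)^{-1/2}.
\end{equation*}
By Lemma \ref{code}(i), $\iota^\dagger XY\iota$ lies in $\mathcal M$ for all $X,Y$, and $\iota^\dagger\iota=1+O(s^2)$. So $u$ is an isometry, $u^\dagger XYu$ lies in $\mathcal M$, and
\[
u^\dagger e_ke_lu=-2s\,b_{kl}+O(s^2).
\]
For small $s\ne0$ these elements span the skew part of $\mathcal M$. For small $s$ the multiplication $V\otimes uC\to S^-$ is injective, since it is an isometry at $s=0$.

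Fix such an $s\neq0$. Let $\Delta$ in $\mathcal M$ be diagonal with distinct positive entries, and put $T=u\Delta u^\dagger$. This is self-dual of sign $1$, and it is not unipotent since $H=uC\ne S^+$. Via $u$, the algebra $\RR_T$ is generated by $\Delta^2$ and the $\Delta u^\dagger e_ke_lu\Delta$. It contains the diagonal idempotents and all skew elements of $\mathcal M$, so it equals $\mathcal M$. The data \eqref{data} are therefore $\K_j$, $p_j$ and $q_j=np_j$, and Theorem \ref{main} applies.

(ii) Let $\mathfrak s=\mathfrak s^+\oplus\mathfrak s^-$ be a Cartan decomposition, with $\mathfrak s^+$ compact. Let $W$ be the adjoint module, with this grading and the associated scalar product. The elements of $\ad\mathfrak s^-$ are odd and symmetric. They generate $\ad\mathfrak s$ because $\mathfrak s$ has no compact factor. For large $m$, choose a linear surjection $\tau:V\to\ad\mathfrak s^-$ and a graded isometric embedding $W\subseteq C^+\oplus C^-$.

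By Lemma \ref{code}(ii), $V\otimes W\to V\cdot W$ is an isometry and $V\cdot W\perp W$. So we may define an even map $T_0$ from $E=W\oplus V\cdot W$ to $S$ by
\begin{equation*}
T_0w=-\tfrac12\sum_ie_i\tau_{e_i}w,\qquad T_0(Xw)=XT_0w-\tau_Xw .
\end{equation*}
The same lemma gives $\langle T_0w,w'\rangle=0$, $\langle T_0(Xw),Yw'\rangle=0$ and
\begin{equation*}
\langle T_0(Xw),w'\rangle=-\tfrac12\langle\tau_Xw,w'\rangle=\langle Xw,T_0w'\rangle .
\end{equation*}
Extend $T_0$ by zero on $E^\perp$ and let $\Pi$ be the orthogonal projection onto $E$. We have just shown that $\Pi T_0$ is symmetric. Hence $T=T_0+T_0^\dagger-\Pi T_0$ is an even symmetric element of $Cl_n=\End(S)$ which agrees with $T_0$ on $E$.

By \eqref{contr}, $-2(X\hook T)w=\tau_Xw$ for all $w$ in $W$. So restriction to $W$ maps the reductive algebra $\g_T^*$ onto $\mathfrak s$, and $\mathfrak s$ is isomorphic to an ideal of $[\g_T^*,\g_T^*]$.
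\end{proof}

\end{document}
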